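\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\S{\mathbb{S}}
\def\H{{\rm H}}
\def\xb{\overline{X}}
\def\dv{\,d\bar v}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\un{\mathbf{1}}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\ns}[1]{\|#1\|_{\S^n}}

\begin{document}
\title[The whole spectrum of almost extremal hypersurfaces]{The whole spectrum of hypersurfaces with small extrinsic radius or large $\lambda_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spectrum of a hypersurface of $\R^{n+1}$ which is $\varepsilon$-almost extremal for the Reilly or Hasanis-Koutroufiotis inequality contains the entire spectrum of the extremal sphere, with multiplicities, up to a relative error which is a power of $\varepsilon$ independent of the eigenvalue. For $n\ge5$ this error is $C(n)\varepsilon^{1/(n-1)}$, and the exponent is optimal. For a fixed eigenvalue the optimal error is of order $\sqrt\varepsilon$ in every dimension. No bound on the volume or on the curvature is assumed.
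\end{abstract}

\maketitle

\section{Introduction}

In what follows, $n\ge2$ and $X:M^n\to\R^{n+1}$ is an immersion of a closed, connected manifold. We write $\H$ for its normalized mean curvature, $r_M$ for its extrinsic radius and $0=\lambda_0^M<\lambda_1^M\le\cdots$ for its eigenvalues, repeated according to multiplicity. The norms $\|\cdot\|_p$ refer to the Riemannian measure $\bar v$, normalized to have mass $1$, and $\xb=\int_MX\dv$.

The inequalities of Hasanis-Koutroufiotis and of Reilly,
$$r_M\|\H\|_2\ge1\qquad\text{and}\qquad\lambda_1^M\le n\|\H\|_2^2,$$
are both consequences of $\|\H\|_2\|X-\xb\|_2\ge1$. Equality characterizes the sphere $S_M$ of center $\xb$ and radius $1/\|\H\|_2$. Its distinct eigenvalues are $\mu_k^{S_M}=\mu_k\|\H\|_2^2$, where $\mu_k=k(n+k-1)$, and we call $m_k$ their multiplicities. Each of the pinchings
\begin{equation}\label{pinch}
r_M\|\H\|_2\le1+\varepsilon,\qquad\qquad n\|\H\|_2^2\le(1+\varepsilon)\lambda_1^M
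\end{equation}
implies the weaker one
\begin{equation}\tag{$P_\varepsilon$}
\|\H\|_2\|X-\xb\|_2\le1+\varepsilon.
\end{equation}

Aubry and Grosjean \cite[Theorem 1.1]{AG} proved that, under either pinching in \eqref{pinch}, $M$ has at least $m_k$ eigenvalues within relative distance $\tau$ of $\mu_k^{S_M}$ for all $k\le1/\tau$, where $\tau$ is an unspecified function of $(\varepsilon,n)$ tending to $0$ with $\varepsilon$. An earlier version with Roth \cite{AGR} needed a curvature bound. The proof in \cite{AG} gives the error $C(n,k)\varepsilon^{1/16}$ for $\varepsilon\le\varepsilon(n,k)$. It also covers the variant of $(P_\varepsilon)$ with $\|\H\|_p$, $p>2$, but not $(P_\varepsilon)$ itself. We know of no later improvement.

We remove the restriction on $k$, assume only $(P_\varepsilon)$, and determine the size of the error. Define $\beta_n$ and $\gamma_n=\frac1{2(1+\beta_n)}$ by
$$\begin{array}{c|ccc}
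&n=2,3&n=4&n\ge5\\ \hline
\beta_n&1/2&3/4&(n-3)/2\\
\gamma_n&1/3&2/7&1/(n-1)
\end{array}$$

\begin{theorem}\label{main}
There are positive constants $\varepsilon_0(n)$ and $C(n)$ with the following property. If $M$ satisfies $(P_\varepsilon)$ with $0<\varepsilon\le\varepsilon_0(n)$, then there are pairwise disjoint sets $J_k\subset\N\setminus\{0\}$, $k\ge1$, such that $J_k$ has $m_k$ elements and
$$\Bigl|\frac{\lambda_j^M}{\mu_k^{S_M}}-1\Bigr|\le C(n)\min\Bigl(k^{\beta_n}\sqrt\varepsilon,\ \frac1k+\sqrt\varepsilon\Bigr)\qquad\text{for all }k\ge1\text{ and }j\in J_k.$$
\end{theorem}

The minimum is at most $2\varepsilon^{\gamma_n}$, as one sees by comparing $k$ with $\varepsilon^{-\gamma_n}$. This gives a statement which is uniform over the whole spectrum.

\begin{corollary}\label{cor}
Under the same assumption there is an injection $\iota:\N\to\N$ such that
$$|\lambda^M_{\iota(j)}-\lambda_j^{S_M}|\le C(n)\varepsilon^{\gamma_n}\lambda_j^{S_M}\qquad\text{for all }j\in\N.$$
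In particular $\lambda_j^M\le(1+C(n)\varepsilon^{\gamma_n})\lambda_j^{S_M}$ for all $j$.
\end{corollary}

The map $\iota$ need not be onto, since almost extremal hypersurfaces can have many other eigenvalues \cite[Theorem 1.2]{AG}. Our second result bounds the error from below, even for embedded hypersurfaces which satisfy the two strong pinchings together.

\begin{theorem}\label{sharp}
There is $c(n)>0$ such that, for any $k\ge2$ and $\varepsilon\in(0,1]$, some closed, connected, embedded hypersurface $M\subset\R^{n+1}$ satisfies both inequalities \eqref{pinch} and has at most $m_k-1$ eigenvalues in $[(1-\tau)\mu_k^{S_M},(1+\tau)\mu_k^{S_M}]$, where
$$\tau=c(n)\min\Bigl(k^{\frac{n-3}2}\sqrt\varepsilon,\ \frac1k\Bigr).$$
\end{theorem}

So for fixed $k\ge2$ the rate $\sqrt\varepsilon$ is optimal in every dimension. For $n\ge5$, Theorem \ref{main} is optimal up to the constant $C(n)$, jointly in $k$ and $\varepsilon$, on the range $2\le k\le\varepsilon^{-1/2}$. Taking $k$ of order $\varepsilon^{-1/(n-1)}$ shows that \emph{the exponent $1/(n-1)$ of Corollary \ref{cor} is optimal for $n\ge5$}, and that the rate $\sqrt\varepsilon$ cannot be uniform in $k$ when $n\ge4$.

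Two points are not settled here. In low dimension we only locate the best uniform exponent: it lies in $[\frac13,\frac12]$ for $n=2,3$ and in $[\frac27,\frac13]$ for $n=4$. Also, we do not know whether the term $\sqrt\varepsilon$ in Theorem \ref{main} is optimal for $k>\varepsilon^{-1/2}$.

\medskip
As in \cite{AG}, we transplant spherical harmonics to $M$ and control their norms by induction on the degree. Two further estimates are needed. The first is a weighted bound on the angle between $M$ and the concentric spheres (Lemma \ref{hardy}). It limits how much the defect of $M$ can concentrate where a spherical harmonic is large, and it handles the degrees $k\lesssim\varepsilon^{-\gamma_n}$. The second says that the radial projection of $\bar v$ is $C\sqrt\varepsilon$-close to the uniform measure in total variation (Proposition \ref{TV}). This strengthens the equidistribution at fixed scale proved in \cite{AG2}, and it handles all higher degrees through a trace inequality. The examples of Theorem \ref{sharp} are many-sheeted spheres carrying a small resonating bubble. Spheres with multiplicity are precisely the equality case of the Reilly inequality for integral varifolds of codimension one \cite{GLM}.

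Section \ref{prel} fixes the notation and Section \ref{conc} contains the concentration estimates. Section \ref{harm} deals with harmonic polynomials. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{proof} and \ref{ex}. Unless otherwise stated, $C$ and $c$ are positive constants which depend only on $n$ and may change at each occurrence.

\section{Some geometric identities}\label{prel}

Laplacians are nonnegative. Let $\nu$ be a local unit normal, oriented consistently with $\H$, so that $\Delta X=n\H\nu$. If $\nabla^0$ and $\Delta^0$ are the Euclidean connection and Laplacian, a function $F$ on $\R^{n+1}$ satisfies on $M$
\begin{equation}\label{fond}
\Delta F=n\H\,dF(\nu)+\Delta^0F+\nabla^0dF(\nu,\nu).
\end{equation}
In particular $\frac12\Delta|X|^2=n\langle\H\nu,X\rangle-n$, whence the Hsiung formula $\int_M\langle\H\nu,X\rangle\dv=1$. That \eqref{pinch} implies $(P_\varepsilon)$ follows from $\|X-\xb\|_2\le r_M$ and $\lambda_1^M\|X-\xb\|_2^2\le n$.

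Until the end of Section \ref{proof} we assume $(P_\varepsilon)$ with $\varepsilon$ small in terms of $n$. We normalize $\xb=0$ and $\|\H\|_2=1$, and we set
$$\delta=\sqrt\varepsilon,\quad r=|X|,\quad w=r-1,\quad\omega=\frac Xr,\quad s=|\nabla r|\le1,\quad q=|w|+s,\quad W=X-\H\nu.$$
The finite set $\{X=0\}$ plays no role. The tangential parts of $X$ and $W$ coincide, so $rs\le|W|$. The Hsiung formula gives
\begin{equation}\label{W}
\|W\|_2^2=\|X\|_2^2-1\le3\delta^2.
\end{equation}
From the expression of $\Delta|X|^2$ we get, for any smooth function $h$,
\begin{equation}\label{rad}
\Delta h(r)=-\Bigl(h''-\frac{h'}r\Bigr)s^2+nh'\Bigl(r-\frac1r-\langle W,\omega\rangle\Bigr).
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. For $k\ge1$ put $\chi_k=\chi(kw)$ and $A_k=\{|w|\le\frac1{2k}\}\subset M$. A function $f$ on $\S^n$, and likewise its derivatives on $\S^n$, will be evaluated on $M$ at the point $\omega$. We set
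$$T_kf=\chi_k\,f(\omega),\qquad[f]_k=|f|+\frac{|\nabla f|}k+\frac{|\nabla df|}{k^2}.$$
Finally $\theta=\nu-\langle\nu,\omega\rangle\omega$ is tangent to $\S^n$ at $\omega$ and has length $s$.

\begin{lemma}\label{transplant}
For $f\in C^\infty(\S^n)$ we have
\begin{equation}\label{exact}
\Delta T_kf=\frac{\chi_k}{r^2}\bigl(\Delta^{\S^n}f+\nabla df(\theta,\theta)\bigr)+\langle b_1,\nabla f\rangle+b_0f,
\end{equation}
where $b_0,b_1$ do not depend on $f$, vanish outside $A_k$, and satisfy $|b_0|+k|b_1|\le C(k^2q+k|W|)$. Consequently
\begin{equation}\label{err}
|\Delta T_kf-T_k\Delta^{\S^n}f|\le Ck^2\,\un_{A_k}\Bigl(q+\frac{|W|}k\Bigr)[f]_k.
\end{equation}
\end{lemma}

\begin{proof}
The function $F(x)=f(x/|x|)$ satisfies $dF(X)=0$, hence $\H\,dF(\nu)=-dF(W)$. Formula \eqref{fond} becomes
$$\Delta F=\frac1{r^2}\bigl(\Delta^{\S^n}f+\nabla df(\theta,\theta)-2\langle\nu,\omega\rangle df(\theta)\bigr)-\frac nr\langle\nabla f,W\rangle.$$
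On $M$ we also have $\langle dr,dF\rangle=-\langle\nu,\omega\rangle df(\theta)/r$, and \eqref{rad} gives $|\Delta\chi_k|\le C\un_{A_k}(k^2q+k|W|)$. Expanding $\Delta(\chi_kF)$ yields \eqref{exact}. Inequality \eqref{err} follows, since $|r^{-2}-1|+s^2\le Cq$ on $A_k$.
\end{proof}

\section{Concentration estimates}\label{conc}

\begin{lemma}\label{L2}
The function $V=|w|+|W|$ satisfies $\|V\|_2\le C\delta$, $s\le V$ and $\bigl||\H|-1\bigr|\le V$.
\end{lemma}

\begin{proof}
Integrate \eqref{rad} with $h(r)=\frac{r^2}2-\log(1+r^2)$, which is a smooth function of $X$. With $E=\int_M\frac{(r^2-1)^2}{r^2+1}\dv$ we obtain
$$nE=\int_M\Bigl(\frac{4r^2s^2}{(1+r^2)^2}+n\frac{r^2-1}{r^2+1}\langle W,X\rangle\Bigr)\dv\le4\|W\|_2^2+n\|W\|_2\sqrt E.$$
Hence $\|w\|_2\le\sqrt E\le2\|W\|_2$, and \eqref{W} applies. Moreover $s\le rs+|w|\le V$ and $\bigl||\H|-r\bigr|\le|W|$.
\end{proof}

Set $\alpha_n=n-1-2\beta_n$, so that $\alpha_2=0$, $\alpha_3=1$, $\alpha_4=\frac32$ and $\alpha_n=2$ for $n\ge5$. The next lemma is in the spirit of the Hardy and Rellich inequalities on submanifolds \cite{Car,BMV}.

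\begin{lemma}\label{hardy}
For $p\in\S^n$ and $t>0$, let $d_p=(|X-p|^2+t^2)^{1/2}$. Then
$$\int_{A_1}q^2d_p^{-\alpha_n}\dv\le C\delta^2.$$
\end{lemma}

\begin{proof}
For $n=2$ this is Lemma \ref{L2}, so let $n\ge3$. Let $u=h(r)$, where $h$ is smooth, equal to $r-1$ on $[\frac12,\frac32]$, and constant on $[0,\frac14]$ and on $[2,\infty)$. Then $|u|\le C|w|\le Cd_p$, and $|\Delta u|\le CV$ by \eqref{rad}. On $A_1$ we have $q=|u|+|du|$.

Since $\Delta d_p^2=2n\langle\H\nu,X-p\rangle-2n$ and $|\nabla d_p^2|\le2d_p$, we have for $0<\alpha\le2$
$$\Delta d_p^{-\alpha}\ge\alpha(n-2-\alpha)d_p^{-\alpha-2}-n\alpha(1+V)d_p^{-\alpha-1}.$$
Insert $\phi=d_p^{-\alpha}$ in the identity $\int\phi|du|^2+\frac12\int u^2\Delta\phi=\int\phi u\Delta u$, and put $I(a)=\int_Mu^2d_p^{-a}\dv$. The terms containing $V$ are bounded by $C\int V|u|d_p^{-\alpha}\le C\delta I(2\alpha)^{1/2}$, so
\begin{equation}\label{H}
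\int_M|du|^2d_p^{-\alpha}\dv+\frac{\alpha(n-2-\alpha)}2I(\alpha+2)\le C\delta I(2\alpha)^{1/2}+CI(\alpha+1).
\end{equation}
We have $I(0)\le C\delta^2$ and $I(a)\le I(0)+I(\alpha+2)$ for $0\le a\le\alpha+2$, in particular for $a=2\alpha$. Also $I(\alpha+1)\le\eta I(\alpha+2)+C(\eta)I(0)$ for any $\eta>0$. If $\alpha<n-2$, the terms $I(\alpha+2)$ can thus be absorbed, and both terms on the left of \eqref{H} are at most $C(n,\alpha)\delta^2$. For $n\ge4$ we conclude by taking $\alpha=\alpha_n$. For $n=3$, the choice $\alpha=\frac12$ first gives $I(1)+I(2)\le C\delta^2$, and then \eqref{H} with $\alpha=1$ gives the result.
\end{proof}

Let $\sigma$ be the uniform probability measure on $\S^n$, and let $\|\cdot\|_{TV}$ be the total variation norm. The following proof combines a weak $L^1$ estimate with the positivity of the measure. This idea comes from Allard's strong constancy lemma \cite{All}; see also \cite{DR,BW}.

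\begin{proposition}\label{TV}
We have $\|\omega_*\bar v-\sigma\|_{TV}+\|\omega_*(\chi_1^2\bar v)-\sigma\|_{TV}\le C\delta$.
\end{proposition}

\begin{proof}
Since $|\chi_1r^{-2}-1|+|\chi_1^2-1|\le C|w|$, it suffices to estimate $\rho=\omega_*(\chi_1r^{-2}\bar v)$, whose mass $\bar\rho$ is $1+O(\delta)$. Integrating \eqref{exact} over $M$ with $k=1$ gives, in the sense of distributions on $\S^n$,
$$\Delta^{\S^n}\rho=\nabla^*\nabla^*a_2+\nabla^*a_1+a_0.$$
Here $a_2=-\omega_*(\chi_1r^{-2}\,\theta\otimes\theta\,\bar v)$, $a_1=-\omega_*(b_1\bar v)$ and $a_0=-\omega_*(b_0\bar v)$. By Lemma \ref{L2}, $a_2$ has mass at most $C\delta^2$, and $a_1,a_0$ have mass at most $C\delta$. Convolution with a smooth approximate identity of $SO(n+1)$ preserves the equation, the mass bounds and the positivity of $\rho$. By lower semicontinuity of the total variation, we may therefore assume that all these measures have smooth densities.

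Let $G$ be the Green operator of $\S^n$. Then $\rho-\bar\rho=g_1+g_2$, with $g_1=G\nabla^*\nabla^*a_2$ and $g_2=G(\nabla^*a_1+a_0)$. On a closed manifold, classical pseudodifferential operators of order $0$ are of weak type $(1,1)$, and those of negative order are bounded on $L^1$ (see \cite[Chapters I and VI]{St}). Thus $\sigma(|g_1|>t)\le C\delta^2/t$ and $\int|g_2|\,d\sigma\le C\delta$. Since $\rho\ge0$, we have $(\bar\rho-\rho)_+\le\min(2,|g_1|)+|g_2|$. Hence
$$\int|\rho-\bar\rho|\,d\sigma=2\int(\bar\rho-\rho)_+\,d\sigma\le2\int_0^2\min\Bigl(1,\frac{C\delta^2}t\Bigr)dt+C\delta\le C\delta.\qedhere$$
\end{proof}

\section{Homogeneous harmonic polynomials}\label{harm}

\subsection{General estimates}

Let $\cH^k$ be the space of restrictions to $\S^n$ of the homogeneous harmonic polynomials of degree $k$, with the norm $\ns\cdot$ of $L^2(\sigma)$. Its dimension $m_k$ is nondecreasing and comparable to $k^{n-1}$ for $k\ge1$. If $(f_{k,i})_i$ is an orthonormal basis, invariance under rotations and the Bochner formula give, at every point,
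\begin{equation}\label{add}
\sum_if_{k,i}^2=m_k,\qquad\sum_i|\nabla f_{k,i}|^2=m_k\mu_k,\qquad\sum_i|\nabla df_{k,i}|^2\le m_k\mu_k^2.
\end{equation}
The kernel $Z_k(x,y)=\sum_if_{k,i}(x)f_{k,i}(y)$ equals $m_kP_k^{(a,a)}(\langle x,y\rangle)/P_k^{(a,a)}(1)$, where $P_k^{(a,a)}$ is the Jacobi polynomial with $a=\frac n2-1$. The classical bound \cite[Theorem 7.32.2]{Sz} reads, for $k\ge1$,
\begin{equation}\label{szego}
|Z_k(x,y)|\le Ck^{n-1}\bigl(1+k\min(|x-y|,|x+y|)\bigr)^{-\frac{n-1}2}.
\end{equation}
The right-hand side increases with $k$, so it also bounds $|Z_j|$ for $0\le j\le k$.

Let $k\ge1$ and let $f\in\cH^k$ be the restriction of the polynomial $P$. Then $\partial_iP\in\cH^{k-1}$, and on $\S^n$
\begin{equation}\label{grad}
\sum_i(\partial_iP)^2=|\nabla f|^2+k^2f^2,\qquad\sum_i\ns{\partial_iP}^2=(\mu_k+k^2)\ns f^2.
\end{equation}
Moreover $|\nabla df|\le|\nabla^0dP|+\sqrt n\,k|f|$. Denoting by $(g_l)$ the family of all the $k^{-1}\partial_iP$ and $k^{-2}\partial_i\partial_jP$, we get
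\begin{equation}\label{squares}
[f]_k^2\le C\sum_lg_l^2,\qquad\sum_l\ns{g_l}^2\le C\ns f^2,
\end{equation}
where each $g_l$ is a spherical harmonic of degree less than $k$.

\subsection{Estimates on hypersurfaces}

We set $e_k=k^{\beta_n}\delta$.

\begin{lemma}\label{restr}
If $k\ge1$, $0\le j\le k$ and $g\in\cH^j$, then $\int_{A_k}q^2g^2\dv\le Ce_k^2\ns g^2$.
\end{lemma}

\begin{proof}
We use the $TT^*$ argument customary for restrictions of eigenfunctions (see \cite{BGT}). Let $R:\cH^j\to L^2(A_k,q^2\bar v)$ be given by $Rg=g(\omega)$. The operator $RR^*$ has the symmetric kernel $Z_j(\omega(x),\omega(y))$. On $A_k$ we have $|X-\omega|\le\frac1{2k}$, so $d_p\le C(\frac1k+|\omega-p|)$ for $t=\frac1k$. As $\alpha_n\le\frac{n-1}2$, inequality \eqref{szego} gives
$$|Z_j(p,\omega)|\le Ck^{n-1-\alpha_n}\bigl(d_p^{-\alpha_n}+d_{-p}^{-\alpha_n}\bigr)\qquad\text{on }A_k.$$
By Schur's test and Lemma \ref{hardy}, $\|RR^*\|\le Ck^{n-1-\alpha_n}\delta^2=Ce_k^2$.
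\end{proof}

Let $f\in\cH^k$. By \eqref{add} we have $[f]_k^2\le Ck^{n-1}\ns f^2$, and $k^{n-3}\delta^2\le e_k^2$. Together with \eqref{W}, \eqref{squares} and Lemma \ref{restr}, this gives
\begin{equation}\label{key}
\Bigl\|\un_{A_k}\Bigl(q+\frac{|W|}k\Bigr)[f]_k\Bigr\|_2\le Ce_k\ns f.
\end{equation}
Then \eqref{err} yields
\begin{equation}\label{quasi}
\|\Delta T_kf-\mu_kT_kf\|_2\le Ce_k\mu_k\ns f.
\end{equation}
It remains to bound $\|T_kf\|_2$ from below. We follow the induction on the degree of \cite[Section 4]{AG}, with a cut-off adapted to each degree.

\begin{lemma}\label{gram}
There is $c_0(n)>0$ such that $\|T_kf\|_2^2\ge\frac12\ns f^2$ whenever $k\ge1$, $ke_k\le c_0$ and $f\in\cH^k$.
\end{lemma}

\begin{proof}
Put $\chi_0=\chi_1$, and let $B_j$ be the supremum of $|\int_M\chi_jg^2\dv-1|$ over the unit vectors $g\in\cH^j$. We have $B_0\le16\|w\|_2^2\le C\delta^2$. We claim that
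\begin{equation}\label{ind}
B_k\le B_{k-1}+Ce_k\qquad\text{if }ke_k\le1\text{ and }B_j\le1\text{ for all }j<k.
\end{equation}
Let $f\in\cH^k$ be a unit vector. For $j<k$ we have $\un_{A_k}\le\chi_j+16k^2w^2\un_{A_k}$. By Lemma \ref{restr}, every $g\in\cH^j$ satisfies $\int_{A_k}g^2\dv\le C\ns g^2$. So $\int_{A_k}[f]_k^2\dv\le C$ by \eqref{squares}.

Now apply \eqref{err} to $f^2$ and integrate over $M$. Using $[f^2]_k\le2[f]_k^2$, the Cauchy-Schwarz inequality and \eqref{key}, we find $|\int_M\chi_k\Delta^{\S^n}(f^2)\dv|\le Ck^2e_k$. By \eqref{grad}, $\frac12\Delta^{\S^n}(f^2)=(\mu_k+k^2)f^2-\sum_i(\partial_iP)^2$. Therefore
$$\Bigl|\int_M\chi_kf^2\dv-\frac1{\mu_k+k^2}\sum_i\int_M\chi_k\,(\partial_iP)^2(\omega)\dv\Bigr|\le Ce_k.$$
For $k\ge2$, the difference $\chi_k-\chi_{k-1}$ is $O(|w|)$ and vanishes where $|w|\le\frac1{4k}$. Thus $|\chi_k-\chi_{k-1}|\le Ckw^2\un_{A_{k-1}}$. By Lemma \ref{restr}, replacing $\chi_k$ by $\chi_{k-1}$ in the sum adds an error of at most $Cke_k^2\le Ce_k$. The second identity of \eqref{grad} then gives \eqref{ind}.

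If $c_0$ is small, induction gives $B_k\le Cke_k\le\frac14$. Finally $\chi_k-\chi_k^2\le16k^2w^2\un_{A_k}$, so $\|T_kf\|_2^2\ge1-B_k-Ck^2e_k^2\ge\frac12$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We write $\mathcal N(I)$ for the number of eigenvalues of $M$ in an interval $I$, counted with multiplicity.

\subsection{Low degrees}

Suppose that $ke_k\le c_0$. By Lemma \ref{gram} and \eqref{quasi}, the space $T_k\cH^k$ has dimension $m_k$, and its elements satisfy $\|\Delta\phi-\mu_k\phi\|_2\le C_1e_k\mu_k\|\phi\|_2$ with $C_1=C_1(n)$. So no nonzero element of it is orthogonal to all the eigenfunctions with eigenvalue in
$$I_k=[(1-C_1e_k)\mu_k,(1+C_1e_k)\mu_k].$$
Hence $\mathcal N(I_k)\ge m_k$. Decrease $c_0$ so that $c_0\le1$ and $nC_1c_0<1$, and let $k_0$ be the largest integer with $k_0e_{k_0}\le c_0$. Note that $k_0\to\infty$ as $\delta\to0$. For $k\le k_0$ we have $I_k\subset(\mu_k-k,\mu_k+k)$. These intervals are pairwise disjoint and contained in $(0,\mu_{k_0+1})$, and we choose $J_k$ among the indices of the eigenvalues in $I_k$. Since $e_k\le\frac1k$, this is the required estimate for $k\le k_0$.

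\subsection{High degrees}

\begin{lemma}\label{trace}
Let $I$ be a compact interval, and let $J$ be a finite set of positive integers such that $\Delta_j={\rm dist}(\mu_j,\R\setminus I)>0$ for $j\in J$. Then
$$\mathcal N(I)\ge\sum_{j\in J}m_j\Bigl(1-C\delta-C\frac{\delta^2\mu_j^2}{\Delta_j^2}\Bigr).$$
\end{lemma}

\begin{proof}
Write $\omega_*(\chi_1^2\bar v)=\zeta\sigma+\rho_s$, with $\rho_s$ singular. Let $a=0$ on a $\sigma$-null Borel set carrying $\rho_s$, and $a=\min(1,\zeta^{-1/2})$ elsewhere. Then $Uf=T_1(af)$ defines an operator $L^2(\sigma)\to L^2(\bar v)$ of norm at most $1$. By \eqref{add} and Proposition \ref{TV},
\begin{align*}
\sum_i\|Uf_{j,i}\|_2^2&=m_j\int\min(\zeta,1)\,d\sigma\ge m_j(1-C\delta),\\
\sum_i\|(T_1-U)f_{j,i}\|_2^2&=m_j\Bigl(\int(\sqrt\zeta-1)_+^2\,d\sigma+\rho_s(\S^n)\Bigr)\le Cm_j\delta.
\end{align*}
By \eqref{err} with $k=1$, \eqref{add} and Lemma \ref{L2}, we also have $\sum_i\|(\Delta-\mu_j)T_1f_{j,i}\|_2^2\le Cm_j\delta^2\mu_j^2$. Let $\Pi$ be the spectral projector of $M$ associated with $I$. For any $f\in\cH^j$,
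$$\|(1-\Pi)Uf\|_2^2\le2\|(T_1-U)f\|_2^2+2\Delta_j^{-2}\|(\Delta-\mu_j)T_1f\|_2^2.$$
The Hilbert-Schmidt norm of $\Pi U$ is at most that of $\Pi$, so $\mathcal N(I)\ge\sum_{j\in J}\sum_i\|\Pi Uf_{j,i}\|_2^2$. The lemma follows.
\end{proof}

Set $D_l=\lceil\delta l\rceil$. We claim that, for some integer $L=L(n)\ge3$ and all small $\delta$,
\begin{equation}\label{hall}
\mathcal N\bigl([\mu_k,\mu_{l+LD_l}]\bigr)\ge\sum_{j=k}^lm_j\qquad\text{whenever }k_0<k\le l.
\end{equation}
Write $D=D_l$ and suppose that $LD\le l$. Apply Lemma \ref{trace} with $J=\{k+D,\dots,l+(L-1)D\}$. For $j\in J$ we have $j\le2l$, $m_j\le Cm_l$ and $\Delta_j\ge j\min(j-k,\,l+LD-j)$. The negative terms thus add up to at most
$$Cm_l\Bigl(\delta l+\delta^2l^2\sum_{i\ge D}i^{-2}\Bigr)\le C_2Dm_l,$$
where $C_2$ depends on $n$ but not on $L$. Since $(m_j)$ is nondecreasing, $\sum_{j\in J}m_j\ge\sum_{j=k}^lm_j+(L-2)Dm_l$. We fix $L\ge C_2+2$. For $\delta$ small, the condition $LD_l\le l$ holds for every $l>k_0$, and \eqref{hall} is proved.

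For $k>k_0$ let $I_k=[\mu_k,\mu_{k+LD_k}]$. Consider the family in which the finite set $\{j:\lambda_j^M\in I_k\}$ occurs $m_k$ times, for each $k>k_0$. By the marriage theorem \cite{Ha}, a family of finite sets has distinct representatives as soon as the union of any $N$ of its members has at least $N$ elements. Both endpoints of $I_k$ increase with $k$. So each component of a finite union of these intervals has the form $[\mu_k,\mu_{l+LD_l}]$ and involves only degrees between $k$ and $l$. The marriage condition therefore follows from \eqref{hall}.

We obtain disjoint sets $J_k$ for $k>k_0$. They are disjoint from the previous ones, since their eigenvalues are at least $\mu_{k_0+1}$. The relative length of $I_k$ is at most $C(\frac1k+\delta)$. For $k>k_0$ this is also at most $Ce_k$, because $e_k>c_0/k$ and $e_k\ge\delta$. Theorem \ref{main} is proved.\qed

\section{Some examples}\label{ex}

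We prove Theorem \ref{sharp}. We first study a limit object, made of a sphere of multiplicity $N$ and a small bubble, and then approximate it by embedded hypersurfaces. In this section, integrals and volumes $|\cdot|$ are not normalized. We fix $k\ge2$, a point $p\in\S^n$ and an integer $N\ge k$.

\subsection{The limit model}

Fix a smooth, closed, convex hypersurface of revolution $\Sigma_0\subset\R^n\times(-\infty,0]$ containing the disc $\{|x|\le2\}\times\{0\}$. Let $t=\eta/k$, where $\eta>0$ is small. It will be fixed in terms of $n$ below, and until then the constants do not depend on it. Let $\Sigma$ be the image of $t\Sigma_0$ under the map $(x,y)\mapsto(1+y)\exp_p(x)$, where $\exp$ is the exponential map of $\S^n$.

The hypersurface $\Sigma$ lies in the closed unit ball and contains the cap $B_p(2t)\subset\S^n$. It is invariant under the stabilizer $O(n)$ of $p$, and we call the invariant functions \emph{radial}. As $\Sigma$ is $2$-bi-Lipschitz to $t\Sigma_0$, scaling gives
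$$ct^n\le|\Sigma|\le Ct^n,\qquad|\H_\Sigma|\le C/t,\qquad\lambda_1^\Sigma\ge c/t^2.$$
We take $\eta$ so small that $\lambda_1^\Sigma\ge4\mu_k\ge\mu_{k+1}$ and $t\sqrt{\mu_k}\le\frac12$.

For $\rho\in(0,t]$ let $K$ be the closed cap $\overline{B_p(\rho)}$. On the space
$$\mathcal V=\{(f,u)\in H^1(\S^n)\times H^1(\Sigma):\ f=u\text{ on }K\}$$
consider the quadratic forms
$$Q=N\int_{\S^n}|df|^2+\int_\Sigma|du|^2,\qquad Q_0=N\int_{\S^n}f^2+\int_\Sigma u^2.$$
Let $0=\Lambda_0<\Lambda_1\le\cdots$ be the eigenvalues of $Q$ with respect to $Q_0$.

\begin{proposition}\label{model}
There are positive constants $\eta,c_1,C_3$, depending only on $n$, such that for $N\ge C_3k$ and a suitable $\rho$:
\begin{enumerate}
\item at most $m_k-1$ of the $\Lambda_j$ satisfy $|\Lambda_j/\mu_k-1|<c_1(kN)^{-1/2}$;
\item $\Lambda_1\ge n-Ck^{-n}/N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The problem splits into the radial pairs and their orthogonal complement, which we call non-radial. Each $\cH^j$ contains exactly one radial line.

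\smallskip
\emph{Non-radial eigenvalues.} If $(f,u)$ is non-radial, then $u$ has mean zero. For $\lambda\le\mu_{k+1}$ we thus have $Q-\lambda Q_0\ge N\int_{\S^n}(|df|^2-\lambda f^2)$. So no non-radial eigenvalue is less than $n$, and at most $\sum_{j\le k}(m_j-1)$ are less than $\mu_{k+1}$.

Conversely, let $f\in\bigoplus_{j<k}\cH^j$ be non-radial and put $u(x)=f(x/|x|)$. By \eqref{add}, $\sup|df|^2\le Ck^{n+2}\int f^2$, so $\int_\Sigma|du|^2\le Ck^2\int f^2$. The Rayleigh quotient of $(f,u)$ is at most $\mu_{k-1}+Ck^2/N$, which is less than $\mu_k-k$ if $C_3$ is large. Hence at most $m_k-1$ non-radial eigenvalues lie in $[\mu_k-k,\mu_k+k]$.

\smallskip
\emph{The equation for radial eigenvalues.} Let $z_j\in\cH^j$ be radial with $\int z_j^2=1$. Let $(\psi_i)$ be an orthonormal basis of radial eigenfunctions of $\Sigma$, with eigenvalues $0=\xi_0<\xi_1\le\cdots$. We write $z_j(\rho)$ and $\psi_i(\rho)$ for their values on $\partial K$. We have $z_j^2\le z_j(p)^2=m_j/|\S^n|$ and $|dz_k|\le\sqrt{\mu_k}\,|z_k(p)|$, so
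\begin{equation}\label{zk}
z_k(\rho)^2\ge ck^{n-1}.
\end{equation}

Let $(f,u)$ be a radial eigenvector with eigenvalue $\lambda\in(0,\mu_{k+1})$. Both functions solve the eigenvalue equation away from $\partial K$. Testing against pairs which coincide near $K$ shows that the jumps of their normal derivatives balance. Thus, for some $a\in\R$,
$$N(\Delta-\lambda)f=a\,\mathfrak m\quad\text{on }\S^n,\qquad(\Delta-\lambda)u=-a\,\mathfrak m\quad\text{on }\Sigma,$$
where $\mathfrak m$ is the uniform probability measure on $\partial K$. If $a=0$, then $u=0$, so $f$ is an eigenfunction of $\S^n$ vanishing on $K$, and $f=0$. Hence $a\ne0$. Pairing with $z_k$ and using \eqref{zk} shows that $\lambda\neq\mu_k$. If $\lambda$ is none of the $\mu_j$, we expand $f$ and $u$ in eigenfunctions. Their equality on $\partial K$ gives
$$\cG(\lambda):=\frac1N\sum_{j\ge0}\frac{z_j(\rho)^2}{\mu_j-\lambda}+\sum_{i\ge0}\frac{\psi_i(\rho)^2}{\xi_i-\lambda}=0.$$
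The series converge, and depend continuously on $\rho\in(0,t]$, because $\mathfrak m$ varies continuously in $H^{-1}$. We split
$$\cG(\lambda)=\frac{z_k(\rho)^2}{N(\mu_k-\lambda)}+\mathcal R(\lambda),\qquad\mathcal R(\lambda)=-\frac1{|\Sigma|\lambda}+\cG_1(\lambda)+\cG_2(\lambda).$$
Here $\cG_1$ collects the terms with $j\le2k$, $j\ne k$, and $\cG_2$ those with $j>2k$ or $i\ge1$. All the poles of $\cG_2$ are at least $2\mu_k$.

\smallskip
\emph{Choice of $\rho$.} Let $\Gamma=1/(|\Sigma|\mu_k)\ge ct^{-n}k^{-2}$. Since $|\mu_j-\mu_k|\ge k|j-k|$, we have for every $\rho$
$$|\cG_1(\mu_k)|\le Ck^{n-1}/N\le C\eta^n\Gamma.$$
Take first $\rho=t$. The trace and Poincar\'e inequalities on $\Sigma_0$ give, by scaling, $\sum_{i\ge1}\psi_i(t)^2/\xi_i\le Ct^{2-n}$. Also $z_j(t)^2\le Ct^{1-n}$ by \eqref{szego}. Hence, for $\rho=t$,
$$\cG_2(\mu_k)\le Ct^{2-n}+\frac{Ct^{1-n}}{kN}\le C\eta\Gamma.$$
We now fix $\eta$ so that these two bounds are less than $\Gamma/2$. From here on, $|\Sigma|$ is comparable to $k^{-n}$. We have $\mathcal R(\mu_k)<0$ for $\rho=t$. As $\rho\to0$, Fatou's lemma and $\sum_{j>2k}m_j/\mu_j=\infty$ give $\cG_2(\mu_k)\to\infty$. So we can choose $\rho$ such that
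\begin{equation}\label{tune}
\mathcal R(\mu_k)=0,\qquad\text{and then}\qquad\cG_2(\mu_k)\le\tfrac32\Gamma\le Ck^{n-2}.
\end{equation}

\smallskip
\emph{Proof of (1).} Let $|\lambda-\mu_k|\le k$. Then $|\lambda-\mu_k|\le\mu_k/3$ and $|\mu_j-\lambda|\ge k|j-k|/2$. Differentiating term by term,
$$0\le\mathcal R'(\lambda)\le\frac1{|\Sigma|\lambda^2}+\frac{Ck^{n-1}}N\sum_{j\ne k}\frac1{k^2(j-k)^2}+C\frac{\cG_2(\mu_k)}{\mu_k}\le Ck^{n-4}.$$
If $\cG(\lambda)=0$, then \eqref{zk} and \eqref{tune} give
$$\frac{ck^{n-1}}{N|\lambda-\mu_k|}\le|\mathcal R(\lambda)|\le Ck^{n-4}|\lambda-\mu_k|,$$
that is $|\lambda-\mu_k|\ge c_1\mu_k(kN)^{-1/2}$. We may assume $c_1\le1/n$, so that the interval in (1) lies in $[\mu_k-k,\mu_k+k]$. It then contains no radial eigenvalue, and (1) follows.

\smallskip
\emph{Proof of (2).} Let $0<\lambda<n$. Since $k\ge2$, we have $\mu_k>2n$, so $\cG_2(\lambda)\le\frac32\Gamma\le\frac3{4n|\Sigma|}$. The terms with $2\le j\le2k$ add up to at most $Ck^{n-1}/N$, and the term $j=0$ is negative. For $C_3$ large we get
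$$\cG(\lambda)\le-\frac1{4n|\Sigma|}+\frac{Ck^{n-1}}N+\frac C{N(n-\lambda)}\le-ck^n+\frac C{N(n-\lambda)}.$$
So any zero of $\cG$ in $(0,n)$ satisfies $n-\lambda\le Ck^{-n}/N$.
\end{proof}

\subsection{Approximation by embedded hypersurfaces}

Sheets joined by many small handles are known to behave spectrally as if they were identified; see \cite{Kh,AP} and the references there. To keep the mean curvature under control we use catenoidal handles, as in doubling constructions \cite{KY}.

\begin{lemma}\label{glue}
Let $N$, $\Sigma$ and $K$ be fixed. There are closed, connected, embedded hypersurfaces $M_\ell$ such that, as $\ell\to0$, we have $\limsup r_{M_\ell}\le1$, $\lambda_j^{M_\ell}\to\Lambda_j$ for every $j$, and
$$\|\H_{M_\ell}\|_2^2\to h^2:=\frac{N|\S^n|+\int_\Sigma\H^2}{N|\S^n|+|\Sigma|}.$$
\end{lemma}

\begin{proof}
In this proof the constants may depend on $N$, $\Sigma$ and $K$.

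\smallskip
\emph{Construction.} Let $a=\ell^{\frac{2n}{2n-3}}$ and $b=\ell^{\frac{2n-2}{2n-3}}$, so that $a\ll b\ll\ell$ and $a^{n-1}=b^n$. Define
$$y(s)=\int_a^s\frac{\chi(s'/b)\,ds'}{\sqrt{(s'/a)^{2n-2}-1}},\qquad y_0=y(b)\le Ca|\log\ell|.$$
The neck $\{(x,\pm y(|x|)):a\le|x|\le b\}\subset\R^n\times\R$ is smooth. It is a catenoid where $|x|\le b/4$, and it is horizontal near its boundary. Its second fundamental form satisfies $|{\rm B}|\le Ca^{n-1}|x|^{-n}$, which is bounded where $|x|\ge b/4$. So its mean curvature is bounded.

Consider the sheets $S_0=\Sigma$ and $S_i=(1+2iy_0)\S^n$ for $1\le i\le N$. Put $K_1=K$ and $K_i=\S^n$ for $i\ge2$. Choose disjoint finite sets $\mathcal P_i\subset K_i$ whose union is $3\ell$-separated, such that $\mathcal P_i$ is $C\ell$-dense in $K_i$ and $B_o(\ell)\subset K_i$ for all $o\in\mathcal P_i$. For each $o\in\mathcal P_i$, remove from $S_{i-1}$ and $S_i$ the discs lying over $B_o(b)$ (for $S_0$, the disc $B_o(b)$ itself). Then insert the image of the neck under
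$$(x,y)\mapsto\bigl(1+(2i-1)y_0+y\bigr)\exp_o(x).$$
We obtain a closed, connected, embedded hypersurface $M_\ell$ with $r_{M_\ell}\le1+2Ny_0$.

\smallskip
\emph{Curvature.} The metric pulled back by the last map differs from the Euclidean one by $O(y_0+|x|^2)$, and its first derivatives are bounded. On the inserted necks we therefore have $|\H|\le C+C(y_0+|x|^2)|{\rm B}|\le C|\log\ell|$. The necks and the removed discs have total volume at most $C(b/\ell)^n$, which is a positive power of $\ell$. This proves the convergence of $\|\H\|_2$.

\smallskip
\emph{Upper bound on the spectrum.} Lipschitz pairs are dense in $\mathcal V$. Such a pair $(f,u)$ defines a function on $M_\ell$, equal to $u$ on $S_0$ and to $f(x/|x|)$ on the necks and on the other sheets. Its gradient is bounded independently of $\ell$, so its energy and its squared $L^2$ norm tend to $Q(f,u)$ and $Q_0(f,u)$. By the min-max principle, $\limsup\lambda_j^{M_\ell}\le\Lambda_j$.

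\smallskip
\emph{Lower bound on the spectrum.} Let $\mathcal C_o$ be the union of the neck at $o$ and of the two adjacent annuli over $B_o(\ell)\setminus B_o(b)$. These cells are disjoint, and uniformly bi-Lipschitz to $[-\ell,\ell]\times\S^{n-1}$ with the metric $ds^2+(a+|s|)^2g_{\S^{n-1}}$. Use the Poincar\'e inequality on each sphere $\{s\}\times\S^{n-1}$, and the Cauchy-Schwarz inequality in $s$ for the spherical means. For any $\phi\in H^1(\mathcal C_o)$ this gives a constant $c_o$ such that
\begin{equation}\label{poinc}
\int_{\mathcal C_o}|\phi-c_o|^2\le C\vartheta\int_{\mathcal C_o}|d\phi|^2,\qquad\vartheta=\ell^2+\ell^n\int_0^\ell\frac{ds}{(a+s)^{n-1}}.
\end{equation}
By the choice of $a$, we have $\vartheta\to0$.

Let $(\phi_\ell)$ be bounded in $H^1(M_\ell)$. Its restriction to each perforated sheet extends across the holes with bounded $H^1$ norm, by the scale-invariant extension from an annulus of radii $b$ and $2b$ (as in \cite{RT}). Identify $S_i$ with $\S^n$ for $i\ge1$. Along a subsequence the extensions $\phi_\ell^i$ converge, weakly in $H^1$ and strongly in $L^2$, to functions $\phi^0\in H^1(\Sigma)$ and $\phi^1,\dots,\phi^N\in H^1(\S^n)$.

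Summing \eqref{poinc} over the cells has two consequences. First, the integral of $\phi_\ell^2$ over the necks tends to $0$, since a neck fills a fraction $O((b/\ell)^n)$ of its cell. Second, the integral of $|\phi_\ell^i-\phi_\ell^{i-1}|^2$ over $\bigcup_{o\in\mathcal P_i}B_o(\ell)\setminus B_o(b)$ tends to $0$. Any weak limit of the indicator functions of these sets is bounded below by a positive constant on $K_i$, so $\phi^i=\phi^{i-1}$ on $K_i$. Therefore $(\phi^1,\phi^0)\in\mathcal V$, and since the volume of the holes tends to $0$,
$$Q_0(\phi^1,\phi^0)=\lim\int_{M_\ell}\phi_\ell^2,\qquad Q(\phi^1,\phi^0)\le\liminf\int_{M_\ell}|d\phi_\ell|^2.$$
Applying this to the linear combinations of the first $j+1$ eigenfunctions of $M_\ell$ gives $\Lambda_j\le\liminf\lambda_j^{M_\ell}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{sharp}}

Let $N=\lceil C_4\max(k,k^{2-n}/\varepsilon)\rceil$, where $C_4(n)\ge C_3$ is large, and choose $\rho$ as in Proposition \ref{model}. The bounds on $|\Sigma|$ and $\H_\Sigma$ give $|h^2-1|\le Ck^{2-n}/N$. Together with Proposition \ref{model} (2), this yields for $C_4$ large
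$$h<1+\varepsilon,\qquad nh^2<(1+\varepsilon)\Lambda_1,\qquad|h^2-1|\le\tau':=\frac{c_1}4(kN)^{-1/2}.$$
The interval $[(1-\tau')h^2\mu_k,(1+\tau')h^2\mu_k]$ is then contained in the open interval of Proposition \ref{model} (1). By Lemma \ref{glue}, for $\ell$ small, $M=M_\ell$ satisfies both inequalities \eqref{pinch} and has at most $m_k-1$ eigenvalues in $[(1-\tau')\mu_k^{S_M},(1+\tau')\mu_k^{S_M}]$. Finally, $\tau'\ge c\min(k^{\frac{n-3}2}\sqrt\varepsilon,\frac1k)$ by the choice of $N$.\qed

\end{document}
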